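\documentclass[fleqn,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pl}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ea}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pf}{\noindent{\bf Proof}. }

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Stability of Barenblatt Solutions for Spherically Symmetric Euler Flows with Damping and Physical Vacuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of H.~Zeng's theorem that small spherically symmetric perturbations of a Barenblatt solution generate unique global smooth solutions of the three-dimensional damped Euler equations with a physical vacuum boundary. The theorem is obtained for every $\ga>1$ and in its original norm. With the square of the Lagrangian radius as the space variable, each spatial derivative of the perturbation gains a full power of time in decay. One energy identity for spatial derivatives therefore suffices, and the time derivatives are read off from the equation. No elliptic estimates, time-differentiated energies or local existence theory are needed. The proof also gives algebraic decay of the norm.
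\end{abstract}

\section{Introduction}
The spherically symmetric motion of a polytropic gas which is subject to friction and surrounded by vacuum is governed by
\begin{equation}\label{euler}\begin{split}
&(r^2\rho)_t+(r^2\rho u)_r=0,\quad \rho(u_t+uu_r)+(\rho^\ga)_r=-\rho u,\quad \rho>0\quad\text{in }(0,R(t)),\\
&\rho(R(t),t)=0,\quad u(0,t)=0,\quad \dot R(t)=u(R(t),t),\\
&(\rho,u,R)|_{t=0}=(\rho_0,u_0,R_0).
\end{split}\end{equation}
Here $\rho$ is the density, $u$ is the radial velocity and $\ga>1$. The boundary is a physical vacuum if $-\infty<(\rho^{\ga-1})_r<0$ there, and we assume this at $t=0$. Throughout the paper,
\[
\tau=1+t,\qquad \al=\frac1{\ga-1},\qquad \ka=\frac1{3\ga-1}<\frac12,\qquad B=\frac{\ka}{2(\al+1)}.
\]
Dropping the acceleration from \eqref{euler} leads to the porous media equation, whose Barenblatt solution is
\[
\bar\rho=\tau^{-3\ka}\left(A-B\tau^{-2\ka}r^2\right)^\al,\qquad \bar u=\ka r/\tau,\qquad 0\le r\le\bar R(t)=\sqrt{A/B}\,\tau^\ka .
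\]
The constant $A>0$ is fixed by matching the masses:
\begin{equation}\label{mass}
\int_0^{\bar R(0)}r^2\bar\rho(r,0)\,dr=\int_0^{R_0}r^2\rho_0(r)\,dr=M.
\end{equation}

Liu \cite{Liu} found explicit solutions of \eqref{euler} which approach $(\bar\rho,\bar u)$, and asked whether general solutions do so. After the local theory of physical vacuum had been developed (cf.\ \cite{CS,JM,LXZ}), the question was answered for small perturbations by Luo and Zeng \cite{LZ} in one dimension and by Zeng \cite{Z1} for \eqref{euler}. The proof in \cite{Z1} starts from the local theory, derives an energy estimate for each time derivative, and recovers the spatial derivatives from a hierarchy of degenerate elliptic estimates. Building on these results, Zeng \cite{Z2} improved the rates by arbitrary powers of $\ln\tau$. She later removed the symmetry assumption, first for almost global solutions \cite{Z3} and then for global ones \cite{Z4}. The last result uses energies for mixed space-time derivatives. It requires more regularity and bounds the perturbation relative to the expanding background, so it does not contain the theorem of \cite{Z1}.

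The purpose of this paper is to prove the theorem of \cite{Z1} by a shorter route. In the variable $x=Br^2/A$, where $r$ is now the Lagrangian radius, the center and the vacuum boundary are endpoints of the same kind. The $n$-th $x$-derivative $v$ of the perturbation satisfies, to leading order,
\[
v_{tt}+v_t+\tau^{-1}(L_n+\lambda_n)v=0,\qquad L_n\ge0,\qquad \lambda_n>n+\tfrac12 .
\]
Hence $v$ decays at least like $\tau^{-n-1/2}$. The gain of $\tau^{-1}$ per derivative is respected by the Leibniz rule, so it survives in the nonlinear problem. It is also large enough that all the decay required of time derivatives follows by solving $y_t+y=f$. Finally, the estimates hold unchanged for polynomial Galerkin approximations, which gives existence. The only auxiliary result we quote, beyond textbook analysis, is Hardy's inequality.

Several ingredients are borrowed. The Lagrangian formulation, the ansatz and the norm $\cE$ are those of \cite{LZ,Z1}. Raising the weight with each spatial derivative is due to Jang and Masmoudi \cite{JM}, and Had\v zi\'c and Jang \cite{HJ} commuted only with spatial derivatives to construct global undamped flows. Spatially differentiated energies for the damped problem appear in \cite{Z2}, with a positive zeroth-order coefficient that grows with $n$; there they are applied to a solution already known to be global. Makino \cite{Ma} treated both endpoints by a hypergeometric (Jacobi) operator for gaseous stars, and Jacobi operators are also used in the recent preprint \cite{EP}. The numbers $\lambda_n+\ka$ are, up to normalization, the radial eigenvalues of the linearized porous media equation (cf.\ \cite{Se}). Our multiplier is of the type customary for damped waves (cf.\ \cite{Mat}), and uniqueness is proved by the relative energy method of Dafermos and DiPerna \cite{Da,Di}, as in \cite{LXZ}. What we add is the use of the size of $\lambda_n$ to dispense with both the time-differentiated energies and the elliptic estimates.

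\section{Reformulation of the problem and main results}
\subsection{Lagrangian variables}
Let $\cI=(0,\sqrt{A/B})$, $\sigma(r)=A-Br^2$ and $\bar\rho_0=\bar\rho(\cdot,0)=\sigma^\al$. Define $\eta_0$ on $\cI$ by $\int_0^{\eta_0(r)}y^2\rho_0\,dy=\int_0^ry^2\bar\rho_0\,dy$, which is possible by \eqref{mass}. Let $\eta(r,t)$ be the particle path starting from $\eta_0(r)$. Then
\begin{equation}\label{back}
\rho(\eta,t)=\frac{r^2\bar\rho_0}{\eta^2\eta_r},\qquad u(\eta,t)=\eta_t,\qquad R(t)=\eta\big(\sqrt{A/B},t\big),
\end{equation}
and \eqref{euler} becomes
\begin{equation}\label{lag}\begin{split}
&\bar\rho_0(\eta_{tt}+\eta_t)+\frac{\eta^2}{r^2}\left[\Big(\frac{r^2\bar\rho_0}{\eta^2\eta_r}\Big)^\ga\right]_r=0\quad\text{in }\cI\times(0,\infty),\\
&\eta(0,t)=0,\qquad(\eta,\eta_t)|_{t=0}=(\eta_0,u_0(\eta_0)).
\end{split}\end{equation}

\subsection{Ansatz}
The particle paths of the Barenblatt flow are $\bar\eta=r\tau^\ka$. As in \cite{Z1}, we perturb instead around the exact solution $ra(t)$ of the equation in \eqref{lag}, where
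\begin{equation}\label{ode}
a''+a'=\ka a^{2-3\ga},\qquad a(0)=1,\quad a'(0)=\ka .
\end{equation}
Put $b=a^{1-3\ga}$ and $h=a-\tau^\ka$. It is shown in the Appendix that
\begin{equation}\label{decay}\begin{split}
&a\ge\tau^\ka,\qquad |a^{(k)}|\le C(k)\tau^{\ka-k}\quad(k\ge0),\qquad 1\le(1/b)'\le1+C\tau^{-1},\\
&|h|+\tau|h'|\le C\tau^{\ka-1}\ln\tau .
\end{split}\end{equation}
In particular $b$ decreases, $b$ is comparable to $\tau^{-1}$, and $\tau b\to1$ as $t\to\infty$.

\subsection{Main results}
Let $\zeta=\eta/r-a$ and $l=4+\lfloor\al\rfloor$. The norm of \cite{Z1} is $\cE=\sum_{j=0}^l\big(\cE_j+\sum_{i=1}^{l-j}\cE_{j,i}\big)$, where
\begin{align*}
\cE_j(t)&=\tau^{2j}\int_\cI\left[r^4\sigma^\al(\pl_t^j\zeta)^2+r^2\sigma^{\al+1}|\pl_t^j(\zeta,r\zeta_r)|^2+\tau r^4\sigma^\al(\pl_t^{j+1}\zeta)^2\right]dr,\\
\cE_{j,i}(t)&=\tau^{2j}\int_\cI\left[r^2\sigma^{\al+i-1}(\pl_t^j\pl_r^i\zeta)^2+r^4\sigma^{\al+i+1}(\pl_t^j\pl_r^{i+1}\zeta)^2\right]dr .
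\end{align*}
The time derivatives in $\cE(0)$ are computed from the data by differentiating the equation. By a smooth solution we mean a classical solution of \eqref{lag} for which, on bounded time intervals, $\cE$ is bounded and $(\eta/r,\eta_r)$ stays in a compact subset of $(0,\infty)^2$. We write $y_+=\max(y,0)$.

\begin{thm}\label{thm1}
Let $\ga>1$ and $1/2\le\nu<1-\ka$, and assume \eqref{mass}. There are $\bar\delta,C>0$, depending only on $\ga$, $M$ and $\nu$, with the following property. If $\cE(0)\le\bar\delta$, then \eqref{lag} has a unique global smooth solution, and for all $t\ge0$,
\begin{gather}
\cE(t)\le C\tau^{1-2\nu}\cE(0)\le C\cE(0),\label{main1}\\
\sum_{i+j\le l}\tau^{2j}\sup_{r\in\cI}\left|r^{(i+j+2-l)_+}\sigma^{(2i+j-3)_+/2}\,\pl_t^j\pl_r^i\zeta\right|^2\le C\tau^{-2\nu}\cE(0).\label{main2}
\end{gather}
\end{thm}

The left side of \eqref{main2} consists of the terms in the pointwise estimate of \cite[Theorem 2.1]{Z1}, so the case $\nu=1/2$ already contains that theorem. The following consequence likewise contains \cite[Theorem 2.2]{Z1}.

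\begin{thm}\label{thm2}
Under the same assumptions, with $\bar\delta$ small enough, \eqref{euler} has a unique global smooth solution. With $\mathcal R(t)=\tau^{-\nu}\sqrt{\cE(0)}+\tau^{\ka-1}\ln\tau$, it satisfies, for $r\in\cI$ and $t\ge0$,
\begin{gather}
|\rho(\eta,t)-\bar\rho(\bar\eta,t)|\le C\bar\rho_0(r)\tau^{-4\ka}\mathcal R(t),\qquad |u(\eta,t)-\bar u(\bar\eta,t)|\le Cr\tau^{-1}\mathcal R(t),\label{c1}\\
C^{-1}\tau^\ka\le R(t)\le C\tau^\ka,\qquad |R^{(k)}(t)|\le C\tau^{\ka-k}\quad(k=1,2,3),\label{c2}\\
C^{-1}\tau^{\ka-1}\le-(\rho^{\ga-1})_\eta(\eta,t)\le C\tau^{\ka-1}\quad\text{if } R(t)/2\le\eta\le R(t).\label{c3}
\end{gather}
\end{thm}

\section{Proof of Theorem \ref{thm1}}
We differentiate the equation in Section 3.2, estimate the spatial derivatives of polynomial approximations in Section 3.3 and their time derivatives in Section 3.4, and pass to the limit in Section 3.5. The constants implicit in $\les$ and $\sim$ depend only on $\ga$, $M$ and $\nu$.

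\subsection{Preliminaries}
Let $x=Br^2/A\in(0,1)$, so that $\sigma=A(1-x)$ and $r\pl_r=2x\pl_x$. Set
\[
w=\zeta/a,\qquad \phi=1+w,\qquad \psi=1+w+2xw_x,\qquad P=\phi^{2-2\ga}\psi^{-\ga}.
\]
Then $(\eta/r,\eta_r)=a(\phi,\psi)$. Dividing \eqref{lag} by $r\bar\rho_0$ and subtracting \eqref{ode}, we find
\begin{equation}\label{eq}
\zeta_{tt}+\zeta_t=ab\,G[w],\qquad G[w]=\ka(P-1)+\frac c2(1-x)P\Big(\frac{2\phi_x}\phi+\frac{\psi_x}\psi\Big),
\end{equation}
where $c=2(\ga-1)\ka=1/(\al+3/2)$. For $n\ge0$ we use the notation
\begin{gather*}
\omega=x(1-x),\qquad W_n=x^{3/2}(1-x)^\al\omega^n,\qquad \langle f_1,f_2\rangle_n=\int_0^1W_nf_1f_2\,dx,\\
\|f\|_n=\langle f,f\rangle_n^{1/2},\qquad [f]_n=\|\pl_x^nf\|_n .
\end{gather*}

Hardy's inequality (cf.\ \cite{KMP}) states that
\begin{equation}\label{hardy}
\int_0^Ly^sf^2\,dy\le C(s,L)\int_0^Ly^{s+2}(f^2+f_y^2)\,dy
\end{equation}
for locally absolutely continuous $f$, if either $s>-1$, or $s<-1$ and $f(0+)=0$. We also note that for any seminorm and any $p\ge0$,
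\begin{equation}\label{relax}
\|y(0)\|\le1\ \text{ and }\ \|y_t+y\|\le\tau^{-p}\quad\Longrightarrow\quad\|y\|+\|y_t\|\le C(p)\tau^{-p},
\end{equation}
because $y(t)=e^{-t}y(0)+\int_0^te^{s-t}(y_s+y)(s)\,ds$.

To avoid logarithms we fix $\hat\al$ with $\al<\hat\al<(\al+\lfloor\al\rfloor+1)/2$. Then $\hat\al$ is not an integer, and $l-\hat\al>3$.

\begin{lem}\label{lemsup}
For $0\le i<k\le l+1$,
\[
|\pl_x^if(x)|\les x^{-(2i-k+5/2)_+/2}(1-x)^{-(2i-k+1+\hat\al)_+/2}\sum_{m=i}^k[f]_m .
\]
\end{lem}
\pf Normalize the sum to be $1$. Then $|\pl_x^mf(1/2)|\les1$ for $i\le m<k$. Let $y\le1/2$ be the distance to an endpoint, with $p=5/2$ at $x=0$ and $p=1+\hat\al$ at $x=1$. Since $W_k\gtrsim y^{k+p-1}$, integration from $1/2$ and the Cauchy--Schwarz inequality give $|\pl_x^{k-1}f|\les y^{-(k+p-2)/2}$. As $p$ is not an integer, each further integration either gains one power of $y$ or yields a bounded function. $\Box$

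\medskip
Let $\pi_N$ be the $\langle\cdot,\cdot\rangle_0$-orthogonal projection onto the space $\mathbb P_N$ of polynomials in $x$ of degree at most $N$. The next lemma is a form of the classical rule for differentiating Jacobi polynomials.

\begin{lem}\label{lemproj}
If $n\le N$ and $[f]_0,\dots,[f]_n$ are finite, then $\pl_x^n\pi_Nf$ is the $\langle\cdot,\cdot\rangle_n$-orthogonal projection of $\pl_x^nf$ onto $\mathbb P_{N-n}$. In particular $[\pi_Nf]_n\le[f]_n$.
\end{lem}
\pf Assume this for some $i<n$, and let $F=\pl_x^i(f-\pi_Nf)$ and $\varphi\in\mathbb P_{N-i-1}$. Then $(W_{i+1}\varphi)_x=W_i\tilde\varphi$ with $\tilde\varphi\in\mathbb P_{N-i}$, so $\langle F_x,\varphi\rangle_{i+1}=-\langle F,\tilde\varphi\rangle_i=0$. There are no boundary terms, since $W_{i+1}F\varphi/\omega$ is integrable. $\Box$

\medskip
To pass between the variables $r$ and $x$, put $\|f\|_{\cH^k}^2=\sum_{i\le k}\int_\cI r^4\sigma^{\al+i}(\pl_r^if)^2dr$. Applying \eqref{hardy} at both endpoints to the terms of $\cE$ with weight $r^2$ gives
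\begin{equation}\label{Eequiv}
\cE(t)\sim\sum_{j=0}^l\tau^{2j}\left(\|\pl_t^j\zeta\|_{\cH^{l+1-j}}^2+\tau\|\pl_t^{j+1}\zeta\|_{\cH^0}^2\right).
\end{equation}
The following change of variables is verified in the Appendix.

\begin{lem}\label{lemnorm}
For $k\le l+1$ we have $\|f\|_{\cH^k}\les\sum_{n\le k}[f]_n$. If $\cE(0)$ is small, then the data $(\zeta_0,\zeta_1)=(\zeta,\zeta_t)|_{t=0}$ satisfy
\[
\delta:=\sum_{n\le l+1}[\zeta_0]_n+\sum_{n\le l}[\zeta_1]_n\les\sqrt{\cE(0)} .
\]
\end{lem}

\subsection{The differentiated equation}
Let $U=(\phi-1,\psi-1)$ and $g=cP/\psi$, and define
\begin{equation}\label{An}
\cA_nv=-W_n^{-1}(W_{n+1}gv_x)_x+\lambda_nv,\qquad \lambda_n=n+1-\ka+cn(n+1)>n+\nu .
\end{equation}

\begin{prop}\label{propG}
Let $j+n<l$ or $(j,n)=(0,l)$. Let $w$ be smooth up to $x=0,1$, and suppose that at some time
\begin{equation}\label{hyp}
[\pl_t^kw]_i+[\pl_t^kw]_{i+1}\le\mu\tau^{-i-k}\qquad\text{for }k\le j,\ \ i+k\le l,
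\end{equation}
with $\mu$ sufficiently small. Then at that time $|U|\le1/2$ and
\begin{gather}
\left\|\pl_t^j\pl_x^nG[w]+\cA_n\pl_t^j\pl_x^nw\right\|_n\les\mu^2\tau^{-j-n},\label{G1}\\
\big[\pl_t^jG[w]\big]_n\les\mu\tau^{-j-n}\qquad\text{if }j+n<l.\label{G2}
\end{gather}
\end{prop}
\pf Put $e_0=l-3/2$ and $e_1=l-2-\hat\al$. By the choice of $\hat\al$,
\[
1+\hat\al-\al<e_1<2<e_0 .
\]
We apply Lemma \ref{lemsup} to $\pl_t^kw$, with $l+1-k$ derivatives. Since $\pl_x^iU$ is a linear combination of $\pl_x^iw$ and $x\pl_x^{i+1}w$, we get for $k\le j$ and $i+k<l$,
\begin{equation}\label{Usup}
|\pl_t^k\pl_x^iU|\les\mu\tau^{-i-k}x^{-(d-e_0)_+/2}(1-x)^{-(d-e_1)_+/2},\qquad d=2i+k .
\end{equation}
In particular $|U|\les\mu$ and $|U_x|\les\mu(1-x)^{-1/2}$.

Let $v=\pl_t^j\pl_x^nw$ and $z=\pl_t^j\pl_x^n(\psi-1)=(2n+1)v+2xv_x$. By the Leibniz rule and $\ka\ga=c(\al+1)/2$, we have $\pl_t^j\pl_x^nG=T+Q$, where
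\[
T=\frac{cP}\phi\big((1-x)v_x-(n+1)v\big)+\frac{cP}{2\psi}\big((1-x)z_x-(n+\al+1)z\big).
\]
If $j=n=0$, then $|Q|\les|U|^2\les\mu^2$. Otherwise $Q$ is a sum, with bounded coefficients, of products
\begin{equation}\label{prod}
(1-x)^\iota\prod_s\pl_t^{k_s}\pl_x^{i_s}U,\qquad\iota\in\{0,1\},\quad\sum_sk_s=j,\quad\sum_si_s=n+\iota .
\end{equation}
Each product has at least two factors, and each factor is a component of $U$ differentiated at least once.

{\bf Step 1} (the main term). We substitute for $z$ and use the identities
\begin{gather*}
W_n^{-1}(W_{n+1}v_x)_x=\omega v_{xx}+\big((n+\tfrac52)(1-x)-(n+\al+1)x\big)v_x,\\
\lambda_n=c\big(n+1+(n+\tfrac12)(n+\al+1)\big).
\end{gather*}
This gives
\[
T+\cA_nv=g\,\frac{\psi-\phi}\phi\big((1-x)v_x-(n+1)v\big)+\Big(1-\frac gc\Big)\lambda_nv-\omega g_xv_x .
\]
Since $\psi-\phi=2x\phi_x$, it follows that
\begin{equation}\label{low}
|T+\cA_nv|\les|U||v|+\omega|U_x||v_x|\les\mu\big(|v|+\omega^{1/2}|v_x|\big).
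\end{equation}
By \eqref{hyp}, the $\|\cdot\|_n$-norm of the right side is at most $\mu^2\tau^{-j-n}$.

{\bf Step 2} (the products). The only product \eqref{prod} with a factor of order $l$ or more is $(1-x)U_x\pl_x^lU$, for $(j,n)=(0,l)$. It is also bounded by the right side of \eqref{low}. In every other product we apply \eqref{Usup} to all factors. Put $d_s=2i_s+k_s$, and let $\vartheta=1$ if $j+n<l$ and $\vartheta=e_1$ if $(j,n)=(0,l)$. In both cases
\[
\vartheta\le\min(d_s,e_0,e_1)\ \text{ for all }s,\qquad j+n-\vartheta<l-1+\al-\hat\al .
\]
For $e\in\{e_0,e_1\}$ the first inequality implies $\sum_s(d_s-e)_+\le(\sum_sd_s-e-\vartheta)_+$. Indeed, if one $d_s$ exceeds $e$, use $(d_{s'}-e)_+\le d_{s'}-\vartheta$ for the others. As $\sum_sd_s=2n+j+2\iota$, the square of \eqref{prod} is therefore at most $C\mu^4\tau^{-2j-2n}x^{-p_0}(1-x)^{-p_1}$, where, by the second inequality,
\[
p_0=(2n+j+2-\vartheta-e_0)_+<n+\tfrac52,\qquad p_1=(2n+j-\vartheta-e_1)_+<n+\al+1 .
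\]
This is integrable against $W_n$, which proves \eqref{G1}.

Finally, $|\cA_nv|\les|v|+|v_x|+\omega|v_{xx}|$. By \eqref{hardy}, $\|\cA_nv\|_n\les\|v\|_n+\|v_x\|_{n+1}+\|v_{xx}\|_{n+2}$. So \eqref{G2} follows from \eqref{G1} and \eqref{hyp}. $\Box$

\subsection{Weighted energy estimates}
Fix $N>l$. In this subsection and the next, $\zeta=\zeta^N$ denotes the solution of the ordinary differential equation in $\mathbb P_N$
\begin{equation}\label{gal}
\zeta_{tt}+\zeta_t=ab\,\pi_NG[\zeta/a],\qquad(\zeta,\zeta_t)|_{t=0}=(\pi_N\zeta_0,\pi_N\zeta_1).
\end{equation}
It is smooth in $(x,t)$, and it can be continued as long as $(\zeta,\zeta_t)$ stays bounded and $|U|\le1/2$. No constant below depends on $N$. Set
\[
Y(t)=\sum_{n=0}^l\tau^{n+\nu}\left([\zeta]_n+[\zeta]_{n+1}+\tau^{1/2}[\zeta_t]_n\right).
\]

\begin{prop}\label{propE}
If $\delta$ is small, then the solution of \eqref{gal} is global and $Y(t)\les\delta$.
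\end{prop}
\pf Lemma \ref{lemproj} gives $Y(0)\les\delta$. By continuity, it suffices to prove $Y(t)\les Y(0)$ on any interval $[0,t_*]$ on which $Y\le\ea_0$, for a small fixed $\ea_0$.

On such an interval \eqref{hyp} holds with $j=0$ and $\mu=\tau^{-\ka-\nu}Y$. Hence $|U|\le1/2$ and $g\sim1$. Since $\nu\ge1/2$, we also have $\sum_{n\le l}[w_t]_n\les\tau^{-1-\ka}$. Lemma \ref{lemsup} with $k=l$ and $i=0,1$ then gives
\begin{equation}\label{gt}
|g_t|\les|w_t|+x|w_{tx}|\les\tau^{-1-\ka}.
\end{equation}
Let $n\le l$ and $v=\pl_x^n\zeta$. By Lemma \ref{lemproj} and \eqref{G1}, there is $f$ such that
\begin{equation}\label{weak}
\langle v_{tt}+v_t+b\cA_nv-f,\varphi\rangle_n=0\quad\text{for all }\varphi\in\mathbb P_{N-n},\qquad\|f\|_n\les\tau^{-1-\ka-n-\nu}Y .
\end{equation}
By \eqref{decay} and the inequality $\lambda_n>n+\nu$, we can fix $\ea>0$ with
\begin{equation}\label{eps}
\ea(1/b)'\le2,\qquad2(n+\nu)(\lambda_n^{-1}+\ea)<2-\ea\quad(0\le n\le l).
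\end{equation}
Put $\chi=2+\ea/b$ and $q=\langle\cA_nv,v\rangle_n=\int_0^1W_{n+1}gv_x^2\,dx+\lambda_n\|v\|_n^2$, and define
\[
E_n=\|v+v_t\|_n^2+(\chi-1)\|v_t\|_n^2+\chi bq,\qquad D_n=q+\ea b^{-2}\|v_t\|_n^2 .
\]
Since $\chi b=\ea+2b$, the sum $S=\sum_{n\le l}\tau^{2(n+\nu)}E_n$ satisfies $S\sim Y^2$.

Taking $\varphi=2(v+\chi v_t)$ in \eqref{weak}, we obtain the identity
\[
E_n'+(2\chi-2-\chi')\|v_t\|_n^2+2(b-b')q=\chi b\int_0^1W_{n+1}g_tv_x^2\,dx+2\langle f,v+\chi v_t\rangle_n .
\]
The left side is at least $E_n'+2bD_n$, because $\chi'\le2$ and $b'\le0$. On the right we use \eqref{gt} and $\|v+\chi v_t\|_n^2\les D_n$. Young's inequality then yields
\begin{equation}\label{en}
E_n'+(2-\ea)bD_n\les\tau^{-1-\ka}E_n+\tau\|f\|_n^2 .
\end{equation}

Next, $\|v\|_n^2\le D_n/\lambda_n$ and $\|v_t\|_n^2\le b^2D_n/\ea$, so that
\[
E_n\le(\lambda_n^{-1}+\ea+Cb)D_n .
\]
Since $\tau b\to1$, \eqref{eps} shows that $2(n+\nu)\tau^{-1}E_n\le(2-\ea)bD_n$ after a time which depends only on $\ga$ and $\nu$. Thus at all times
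\[
2(n+\nu)\tau^{-1}E_n\le(2-\ea)bD_n+C\tau^{-2}E_n .
\]
Combining this with \eqref{en} and the bound for $f$, we arrive at $S'\le C\tau^{-1-\ka}S$. As $\tau^{-1-\ka}$ is integrable, $S(t)\les S(0)$. $\Box$

\subsection{Estimates of time derivatives}
\begin{prop}\label{propT}
If $\delta$ is small, then for $j+n\le l$ and $t\ge0$,
\begin{equation}\label{all}
[\pl_t^j\zeta]_n+[\pl_t^j\zeta]_{n+1}+[\pl_t^{j+1}\zeta]_n\les\delta\tau^{-\nu-j-n}.
\end{equation}
\end{prop}
\pf The case $j=0$ follows from Proposition \ref{propE}. Assume \eqref{all} up to some $j<l$. By \eqref{decay}, $w=\zeta/a$ then satisfies \eqref{hyp} with $\mu=C\delta\tau^{-\ka-\nu}$, and $|(ab)^{(k)}|\les\tau^{\ka-1-k}$. Let $y=\pl_t^{j+1}\zeta$ and $j+1+n\le l$. We apply $\pl_t^j$ to \eqref{gal} and use Lemma \ref{lemproj} and \eqref{G2} to get
\[
[y_t+y]_n\les\delta\tau^{-\nu-j-1-n}.
\]
The induction hypothesis gives $[y(0)]_n\les\delta$, so by \eqref{relax} the same bound holds for $[y]_n+[y_t]_n$. It also holds for $[y]_{n+1}$, which is the third term of \eqref{all} for the pair $(j,n+1)$. This proves \eqref{all} for $j+1$. $\Box$

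\subsection{Existence and uniqueness}
{\bf Step 1} (existence). By Lemma \ref{lemnorm}, $\delta\les\sqrt{\cE(0)}$ is small. By \eqref{all}, the derivatives of $\zeta^N$ of order at most $l$ are uniformly bounded in $H^1_{\rm loc}(0,1)$ and uniformly Lipschitz in $t$ with values in $L^2_{\rm loc}(0,1)$. They are therefore locally equicontinuous, and a subsequence of $\zeta^N$ converges in $C^l_{\rm loc}((0,1)\times[0,\infty))$. The limit $\zeta$ has $|U|\le1/2$.

For fixed $t$, the functions $\zeta^N_{tt}+\zeta^N_t-abG[\zeta^N/a]$ are orthogonal to $\mathbb P_N$ and, by \eqref{G2}, bounded in $L^2(W_0dx)$. They converge locally uniformly, hence weakly. Since polynomials are dense in $L^2(W_0dx)$, the limit $\zeta$ solves \eqref{eq} with data $(\zeta_0,\zeta_1)$.

The bounds \eqref{all} pass to $\zeta$ by weak lower semicontinuity. For $\pl_t^{l+1}\zeta$ this gives the bound at first for almost every $t$. But \eqref{eq}, differentiated $l-1$ times in $t$, shows that $\pl_t^{l+1}\zeta$ is weakly continuous in $t$ with values in $L^2_{\rm loc}(0,1)$, so the bound holds for every $t$.

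\medskip\noindent
{\bf Step 2} (the estimates). Estimate \eqref{main1} follows from \eqref{Eequiv}, Lemma \ref{lemnorm} and \eqref{all}. For $m+j\le l$, Lemma \ref{lemsup} with $k=l+1-j$ gives
\begin{equation}\label{zsup}
|\pl_t^j\pl_x^m\zeta|\les\delta\tau^{-\nu-j-m}\,r^{-(2m+j+2-l)_+}\sigma^{-(2m+j-l+\hat\al)_+/2}.
\end{equation}
By the chain rule, there are constants $c_{im}$ such that
\begin{equation}\label{chain}
\pl_r^if=\sum_{i/2\le m\le i}c_{im}r^{2m-i}\pl_x^mf .
\end{equation}
Since $l-\hat\al>3$, these two formulas imply \eqref{main2}. In particular $\zeta$ is bounded, so $\eta=r(a+\zeta)$ vanishes at $r=0$ and is a global smooth solution of \eqref{lag}.

\medskip\noindent
{\bf Step 3} (uniqueness). Let $\hat\eta$ be another smooth solution with the same data. Put $\Theta=(\eta/r,\eta_r)$, $\hat\Theta=(\hat\eta/r,\hat\eta_r)$, $\varphi=\hat\eta_t-\eta_t$ and $\Phi(\Theta)=\al(\Theta_1^2\Theta_2)^{1-\ga}$. Multiplying \eqref{lag} by $r^2\varphi$ and integrating by parts, we get
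\[
\int_\cI r^2\bar\rho_0(\eta_{tt}+\eta_t)\varphi\,dr+\int_\cI r^2\bar\rho_0^\ga\,\nabla\Phi(\Theta)\cdot(\hat\Theta-\Theta)_t\,dr=0 .
\]
The same holds with $\hat\eta_{tt}+\hat\eta_t$ and $\nabla\Phi(\hat\Theta)$. The integrals converge because $\cE_1$ is finite for both solutions. The boundary terms are $O(r^2\bar\rho_0^\ga|\varphi|)$, and they vanish along suitable sequences because $r^2\bar\rho_0\varphi^2$ is integrable. Let
\[
H(t)=\int_\cI r^2\Big(\tfrac12\bar\rho_0\varphi^2+\bar\rho_0^\ga\big(\Phi(\hat\Theta)-\Phi(\Theta)-\nabla\Phi(\Theta)\cdot(\hat\Theta-\Theta)\big)\Big)dr .
\]
Subtracting the two identities gives
\[
H'+\int_\cI r^2\bar\rho_0\varphi^2dr=\int_\cI r^2\bar\rho_0^\ga\big(\nabla\Phi(\hat\Theta)-\nabla\Phi(\Theta)-\nabla^2\Phi(\Theta)(\hat\Theta-\Theta)\big)\cdot\Theta_t\,dr .
\]
The Hessian of $\ln\Phi$, and hence that of $\Phi$, is positive definite on $(0,\infty)^2$. So on a bounded time interval $H$ controls $\int_\cI r^2\bar\rho_0^\ga|\hat\Theta-\Theta|^2dr$. Since $\Theta_t$ is bounded by \eqref{main2}, $H'$ is at most a constant multiple of $H$ there. As $H(0)=0$, we conclude that $\hat\eta=\eta$. Theorem \ref{thm1} is proved. $\Box$

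\section{Proof of Theorem \ref{thm2}}
Define $(\rho,u,R)$ by \eqref{back}. Both $\eta/r$ and $\eta_r$ lie in $[a/2,3a/2]$. By \eqref{decay} and \eqref{main2},
\[
|\eta/r-\tau^\ka|+|\eta_r-\tau^\ka|\les|h|+|\zeta|+|\zeta_r|\les\mathcal R,\qquad|\eta_t-\bar\eta_t|=r|h'+\zeta_t|\les r\tau^{-1}\mathcal R .
\]
Since $\bar\rho(\bar\eta,t)=\tau^{-3\ka}\bar\rho_0$, this proves \eqref{c1} and $R\sim\tau^\ka$. For $k\le3$, \eqref{zsup} bounds $\pl_t^k\zeta_x$ near $x=1$ by an integrable function independent of $t$. So $\pl_t^k\zeta$ converges uniformly in $t$ as $x\to1$, and $R^{(k)}=\sqrt{A/B}\,(a^{(k)}+\pl_t^k\zeta|_{x=1})$. This gives \eqref{c2}. Finally, by the momentum equation,
\[
-(\al+1)(\rho^{\ga-1})_\eta=\eta_{tt}+\eta_t=r(\ka ab+\zeta_{tt}+\zeta_t).
\]
Here $ab\sim\tau^{\ka-1}$ and $|\zeta_{tt}+\zeta_t|\les\delta\tau^{-1}$, while $r\sim1$ when $\eta\ge R/2$. Thus \eqref{c3} holds for small $\delta$. $\Box$

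\section{Appendix}
{\bf Proof of \eqref{decay}}. Since $(e^ta')'>0$, the function $a$ increases and exists for all time. Since $a''(0)=0$ and $(e^ta'')'=\ka(2-3\ga)e^tba'<0$, we have $a''\le0$. Hence $s=1/b=a^{1/\ka}$ satisfies
\[
s'=1-\ka^{-1}a^{3\ga-2}a''\ge1,
\]
and so $a\ge\tau^\ka$. Let $k\ge0$, and suppose that $|a^{(i)}|\les\tau^{\ka-i}$ for $1\le i\le k$. Then $|(a^{2-3\ga})^{(k)}|\les\tau^{\ka-1-k}$, and \eqref{relax} with $y=a^{(k+1)}$ gives the bound for $i=k+1$. Integrating $a'$ gives $a\les\tau^\ka$. It follows that $s'-1\les\tau^{-1}$ and $0\le s-\tau\les\ln\tau$. Also $|a''|\les\tau^{\ka-2}\ln\tau$, because $a''(0)=0$. The bounds for $h=s^\ka-\tau^\ka$ and $h'=\ka(s^{\ka-1}-\tau^{\ka-1})-a''$ now follow from the mean value theorem. $\Box$

\bigskip\noindent
{\bf Proof of Lemma \ref{lemnorm}}. Away from $r=0$ the map $r\mapsto x$ is a diffeomorphism up to the boundary, and the two norms are equivalent. So we take all integrals over a neighborhood of $r=0$, where $W_m\,dx\sim r^{4+2m}dr$. For $i/2\le m\le i$, applying \eqref{hardy} $i-m$ times gives
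\[
\int r^4(r^{2m-i}\pl_x^mf)^2dr\sim\int x^{3/2+2m-i}(\pl_x^mf)^2dx\les\sum_{n=m}^i[f]_n^2 .
\]
With \eqref{chain}, this proves the first assertion.

Conversely, let $\|f\|_{\cH^k}\le1$ with $k\ge2$. By \eqref{hardy}, $r\pl_r^{k-1}f$ is bounded in $L^2$, $f$ in $H^{k-2}$, and hence $rf$ in $H^{k-1}$. For $k\ge3$, let $F$ be the Taylor polynomial of $f$ at $r=0$ of degree $k-3$; its coefficients are bounded. Continuing with the case $s<-1$ of \eqref{hardy}, we get
\[
\int r^{4-2(k-i)}\big(\pl_r^i(f-F)\big)^2dr\les1\qquad(0\le i\le k).
\]
Since $\pl_x^m$ is a linear combination of the operators $r^{i-2m}\pl_r^i$ with $i\le m$, this bounds $\int r^{4+2m}(\pl_x^m(f-F))^2dr$ for $m\le k$. If $F$ is even, it is a polynomial in $x$, and therefore $\sum_{m\le k}[f]_m\les1$. In view of \eqref{Eequiv}, it remains to show that the Taylor polynomials of $\zeta_0$ and $\zeta_1$, of degrees $l-2$ and $l-3$, are even.

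Let $\theta=\eta/r=a+\zeta$. By \eqref{Eequiv} and the embeddings just noted, $\pl_t^j\theta(\cdot,0)\in H^{l-1-j}$ and $\pl_t^j\eta(\cdot,0)\in H^{l-j}$ near $r=0$ for $j\le l-1$. So at $t=0$ the derivatives of $\theta$ of order at most $l-2$, and those of $\eta$ of order at most $l-1$, have limits as $r\to0$. These limits define a Taylor polynomial of $\theta$ in $(r,t)$,
\[
\sum_{k\le l-2}c_k(t)r^k,\qquad\deg c_k\le l-2-k,
\]
and that of $\eta$ is $r$ times this one. Here $c_0(0)>0$, as $\cE(0)$ is small. Write \eqref{lag} as
\[
\ga\sigma\,\pl_r\ln(\theta^2\eta_r)=\theta^{2\ga-2}\eta_r^\ga(\eta_{tt}+\eta_t)-\ka r .
\]
Differentiating up to $l-3$ times at $t=0$ and letting $r\to0$, we see that the Taylor polynomials satisfy this equation modulo terms of total degree at least $l-2$. Suppose that $k$ is the least odd index with $c_k\ne0$. The coefficient of $r^{k-1}$ is then $\ga Ak(k+3)c_k/c_0$ on the left and zero on the right. Hence $c_k(t)=O(t^{l-1-k})$, which forces $c_k=0$, a contradiction. So all odd coefficients vanish, as required. $\Box$

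\end{document}
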